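\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\lor}{}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

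\title[A rank-one BFV action for supergravity]{A Rank-One BFV Action for $N=1$, $D=4$ Supergravity and its BV-BFV Extension beyond Cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute in closed form a BFV action for $N=1$, $D=4$ supergravity, with zero or negative cosmological constant, on the Palatini--Cartan phase space of a closed non-null hypersurface. We then show that a local redefinition of the constraints makes the action linear in the ghost momenta, which is the lowest possible rank. Finally, we prove that the bulk BV theory induces this BFV theory on any compact spacetime with non-null boundary, once the structural constraint is imposed at the boundary alone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gauge theory on a spacetime with boundary has two cohomological descriptions: the BV formalism in the bulk, and the BFV formalism, which resolves the reduced phase space, on the boundary. A compatible pair of these is the input of the quantization scheme of Cattaneo, Mnev and Reshetikhin \cite{CMR14,CMR18}. For Palatini--Cartan gravity compatibility fails \cite{CS19}. It was restored on cylinders $I\times\Sigma$ by imposing a structural constraint on every slice \cite{CCS21a,CCS21b,CC25}.

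Cattaneo and Fila-Robattino \cite{CFR26} extended this program to $N=1$, $D=4$ supergravity. They showed that the boundary constraints are first class, and they obtained a BV-BFV pair on cylinders by a BV pushforward. Their result has two limitations. The BFV action is only defined implicitly: their explicit candidate, linear in the ghost momenta, does not solve the master equation, and the missing terms are not determined. Moreover, the whole spacetime has to be foliated by non-null copies of the boundary.

We remove both limitations and allow an anti-de Sitter term. Theorem \ref{thm:BFV} gives an explicit BFV action, in Darboux coordinates, on the phase space of \cite{CFR26}. It stops at second order in the ghost momenta. Theorem \ref{thm:rank} shows that the second-order term can be removed by a local change of the generators of the constraint ideal, so that Hamiltonian supergravity has rank one. Rank zero is impossible in general. Theorem \ref{thm:BVBFV} constructs the BV-BFV pair on an arbitrary compact spacetime with non-null boundary, with no condition on the fields in the interior.

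Our starting point is the presymplectic AKSZ formalism of Alkalaev and Grigoriev \cite{AG14}, which Grigoriev and Mamekin \cite{GM25} applied to supergravity in the bulk. For pure gravity, Grigoriev and Kotov \cite{GK21} observed that the corresponding two-form on the boundary is not regular, and recovered the phase space as a maximal symplectic submanifold. We restrict instead to a $Q$-invariant submanifold on which the two-form is regular, and the master equation then follows from the Jacobi identity. The structural constraint is taken from \cite{CCS21a,CCS21b,CFR26}, and the use of $\exp(\iota_\xi)$ to isolate diffeomorphisms from Baulieu and Bellon \cite{BB86}.

The Hamiltonian analysis of supergravity goes back to \cite{Tei77,DKS77}, and its Hamiltonian BRST treatment to Fradkin and Vasiliev \cite{FV77}, who found a quartic ghost coupling; see also Henneaux \cite{Hen83}. The presence of such a coupling is thus not new, and we have not compared our formula with these works term by term. To our knowledge, its local removal from the BFV action is new.

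\subsection*{Structure of the paper}
Section \ref{sec:review} recalls the superfield form of the theory. Section \ref{sec:phase} splits the Lorentz group off the phase space. Section \ref{sec:BFV} contains the BFV action and its reduction to rank one, and Section \ref{sec:bulk} the relation with the bulk. Identities and longer computations are collected in Appendices \ref{app:tools} and \ref{app:proofs}.

\section{Review of previous results}\label{sec:review}

\subsection{The classical action}
Let $\bS=\mathbb{C}^2$, regarded as a real vector space with complex structure $J$ and symplectic form $\ip{u}{v}=\re\det(u,v)$. Split $\mathfrak{sp}(\bS)=\fl\oplus V$ into complex-linear and antilinear maps. Then $\fl$ is the Lorentz algebra and $V$ is Minkowski space, acting on the Majorana spinors $\bS$ by $v^2=\eta(v,v)$ with signature $(-,+,+,+)$. The product of the elements of an oriented orthonormal basis of $V$ is $J$. Traces of endomorphisms of $\bS$ are real traces. Define $\Gamma(u,v)\in V$ and $\Lambda(u,v)\in\fl$ by
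\[
\tr\big((\Gamma+\Lambda)(u,v)\,x\big)=\ip{u}{xv},\qquad x\in\mathfrak{sp}(\bS).
\]
For even $u$ we have $\Gamma(u,u)=\frac12(u\ip{u}{\cdot}+Ju\ip{u}{J\cdot})$, whence the Fierz identity $\Gamma(u,u)u=0$.

Signs follow the Koszul rule for the sum of form degree, ghost degree and fermion parity. The spaces $\bS,V,\fl$ carry no parity, and brackets are graded commutators. The operators $d,\delta,Q$ are odd and anticommute; on forms in field space, $Q$ stands for $[\iota_Q,\delta]$. Integrals are taken with the volume element on the right. The symbol $\equiv$ denotes equality up to $\delta$-exact terms. Functions are formal in the odd variables and in those of nonzero degree.

For a coframe $e$, a spin connection $\omega$, a gravitino $\psi$ and a constant $m\in\mathbb{R}$, the Lagrangian is
\begin{equation}\label{eq:L}
\bL(e,\omega,\psi)=\tfrac12\tr(Je^2F_\omega)+\ip{\psi}{eJd_\omega\psi}-m\ip{\psi}{Je^2\psi}+\tfrac{m^2}{4}\tr(Je^4).
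\end{equation}
For $m=0$ this is the theory of \cite{CFR26}, up to normalization. We write $T=d_\omega e-\Gamma(\psi,\psi)$ for the supertorsion.

\subsection{Superfields}
On spacetime $M$, or on a hypersurface $\Sigma$, promote $(e,\omega,\psi)$ to inhomogeneous forms $\Phi=(E,W,\Psi)$ whose $p$-form parts have ghost degree $1-p$. Thus $E,W$ are odd and $\Psi$ is even. Following \cite{GM25}, set
\begin{gather}
QE=d_WE-\Gamma(\Psi,\Psi),\quad QW=F_W+m^2E^2-m\Lambda(\Psi,\Psi),\quad Q\Psi=d_W\Psi+mE\Psi,\label{eq:Q}\\
\theta=\tfrac12\tr(JE^2\delta W)+\ip{\Psi}{EJ\delta\Psi},\qquad \varpi=\delta\theta.\nonumber
\end{gather}
Integrals of $\theta$ and $\varpi$ over $M$ or $\Sigma$ carry the corresponding subscript. The next two lemmata are proved in Appendix \ref{app:tools}.

\begin{lemma}[\cite{GM25}]\label{lem:AKSZ}
We have $Q^2=0$ and $\iota_Q\varpi=\delta\bL(\Phi)+d\theta$.
\end{lemma}

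A map between manifolds with cohomological vector fields is a \emph{$Q$-map} if it intertwines them.

\begin{lemma}\label{lem:gauge}
Let $\Phi$ be a $Q$-map into the superfields on $\Sigma$. Let $g$ be an $SL(2,\mathbb{C})$-valued superfield of total degree zero, depending on the same variables. Define $\hat\Phi$ by
\[
E=g\hat Eg^{-1},\qquad \Psi=g\hat\Psi,\qquad W=g\hat Wg^{-1}+((Q-d)g)g^{-1}.
\]
Then $\hat\Phi$ is a $Q$-map, and $\theta_\Sigma(\Phi)=\theta_\Sigma(\hat\Phi)+Q\mathfrak a$, where $\mathfrak a=-\frac12\int_\Sigma\tr(J\hat E^2g^{-1}\delta g)$.
\end{lemma}

If $\xi$ is a vector field of ghost degree one, $\exp(\iota_\xi)$ is an algebra automorphism that preserves top-degree components. For $\Phi=\exp(\iota_\xi)\Phi'$, Cartan calculus gives
\begin{equation}\label{eq:frame}
\delta\Phi=\exp(\iota_\xi)(\delta+\iota_{\delta\xi})\Phi',\qquad d\Phi=\exp(\iota_\xi)\big(d-L_\xi-\tfrac12\iota_{[\xi,\xi]}\big)\Phi',
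\end{equation}
with $L_\xi=[\iota_\xi,d]$. Hence $\Phi'$ obeys \eqref{eq:Q} with $d$ replaced by $d-L_\xi-\iota_\zeta$, where $\zeta=Q\xi+\frac12[\xi,\xi]$.

\subsection{The BV-BFV formalism}
Given a phase space with constraints, a \emph{BFV action} is a local functional $S$ of degree one on its extension by ghosts and ghost momenta such that $\{S,S\}=0$, and such that the part of $S$ without momenta pairs the ghosts with generators of the constraint ideal. Its \emph{rank} is its degree in the ghost momenta. A \emph{BV-BFV pair} \cite{CMR14} consists of a bulk theory and a $Q$-map $\pi$, which is a submersion onto a BFV manifold, such that $\iota_Q\varpi_M=\delta S_M+\pi^*\vartheta$ for a potential $\vartheta$ of the BFV form. We orient $\Sigma=\partial M$ so that $\int_Md\theta=\theta_\Sigma$.

\section{The phase space of $N=1$, $D=4$ supergravity}\label{sec:phase}

\subsection{The structural constraint}
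Let $\Sigma$ be a closed oriented $3$-manifold. Every $SL(2,\mathbb{C})$-bundle on $\Sigma$ is trivial, and we fix a trivialization. A coframe $e\in\Omega^1(\Sigma,V)$ is \emph{non-null} if the metric $g^\partial=\eta(e,e)$ is nondegenerate. It then has a volume form $\vol$ and a unit normal $n$, fixed by $ne^3=6J\vol$. We put $\epsilon=n^2$, so $\epsilon=-1$ in the spacelike case.

Write $e=\vartheta^j\gamma_j$ in an orthonormal frame. For a $V$-valued two-form, let
\[
\rho\big({*\vartheta^j}(k_{jl}\gamma^l+k_jn)\big)=\tfrac12(k_{jl}+k_{lj}).
\]
Then $\rho(k)=0$ if and only if $n\wedge k\in e\wedge\Omega^1(V)$. This is the structural constraint of \cite{CCS21a,CFR26}, with the auxiliary vector $\epsilon_n$ replaced by $n$. For a variation $\dot e$ of $e$ and $A\in\Omega^1(\fl)$, put $\Pi_A(\dot e)=-\frac12\tr(J[\dot e,e]A)$.

\begin{lemma}\label{lem:lin}
For non-null $e$ the following hold pointwise.
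\begin{enumerate}
\item Multiplication by $e$ is a bijection $\Omega^1(\bS)\to\Omega^2(\bS)$, and $\Omega^2(\bS)=e^2\Omega^0(\bS)\oplus\ker e$.
\item The map $w\mapsto([w,e],[Jw,e])$ from $\Omega^2(\fl)$ to $\Omega^3(V)^{\oplus2}$ is onto.
\item The map $A\mapsto[A,e]$ from $\Omega^1(\fl)$ to $\Omega^2(V)$ is onto. Through $\Pi_A$, its kernel is dual to the space of variations of $e$ modulo Lorentz variations $[x,e]$.
\item The map $A\mapsto(\Pi_A,\rho([A,e]))$ is a bijection onto pairs consisting of a linear form in $\dot e$ and a symmetric tensor.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app:tools}. The geometric phase space $F_\Sigma$ of \cite{CFR26} consists of triples $(e,\omega,\psi)$ with $e$ non-null, where $\omega$ is taken modulo forms $A$ with $\Pi_A=0$. Its symplectic potential is
\[
\theta_{\rm cl}=\int_\Sigma-\tfrac12\tr(J\delta(e^2)\omega)+\ip{\psi}{eJ\delta\psi}.
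\]
By Lemma \ref{lem:lin}(4), each class has a unique representative with $\rho(T)=0$. The constraints are the pullbacks of the field equations to $\Sigma$.

\begin{remark}
The non-null hypothesis is needed. If $\gamma_1$ is null and orthogonal to the orthonormal pair $\gamma_2,\gamma_3$, and $\gamma_1u=0$, then $e$ annihilates $\vartheta^2\gamma_2u-\vartheta^3\gamma_3u$. So the rank of $\delta\theta_{\rm cl}$ drops where $g^\partial$ degenerates.
\end{remark}

\subsection{Splitting off the Lorentz group}
Let $\cG=C^\infty(\Sigma,SL(2,\mathbb{C}))$.

\begin{definition}
A \emph{slice} is a bundle $\cS\subset\mathrm{Hom}(T\Sigma,V)$ of six-dimensional submanifolds of non-null coframes such that $(h,e)\mapsto heh^{-1}$ is, fibrewise, an open embedding of $(SL(2,\mathbb{C})/\pm1)\times\cS$. Its \emph{domain} $\cU$ is the open set of coframes $heh^{-1}$, with $h\in\cG$ and $e$ a section of $\cS$.

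A slice is \emph{balanced} if $n$ is constant along its fibres and the following holds. Write its tangent vectors as $\vartheta^jp_{jl}\gamma^l$, and let $\mathsf A$ send the symmetric part of $p$ to its antisymmetric part. Then $\mathsf Ag^\partial=0$ and $\mathsf{AA}^*=1$, the adjoint being taken for the form $p_{jl}p^{jl}$.
\end{definition}

\begin{lemma}\label{lem:slice}
Every non-null coframe lies in the domain of a balanced slice. If it is spacelike, the domain can be taken to contain its whole connected component in the space of spacelike coframes.
\end{lemma}

The proof is in Appendix \ref{app:slice}. Fix any slice $\cS$. Each $e\in\cU$ determines $h\in\cG$ up to a sign on each component of $\Sigma$. By Lemma \ref{lem:lin}(4) there is a unique pointwise linear map $\mathsf L_e\colon\Omega^3(\fl)\to\Omega^1(\fl)$ with
\begin{equation}\label{eq:Le}
\rho([\mathsf L_e\beta,e])=0,\qquad \tfrac12\tr\big(J\,\mathsf L_e\beta\,\delta(e^2)\big)=\tr(\beta\,h^{-1}\delta h).
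\end{equation}
By Lemma \ref{lem:lin}(3), the map $\beta\mapsto[\mathsf L_e\beta,e]$ is injective. Counting dimensions, it is a bijection onto $\ker\rho$.

Let $\bar F$ be the space of triples $(e,\omega,\psi)$ with $e$ a section of $\cS$ and $T=0$. By Lemma \ref{lem:lin}(3), it has coordinates $(e,\Pi,\psi)$, where $\Pi$ is the restriction of $\Pi_\omega$ to $T_e\cS$.

\begin{proposition}\label{prop:split}
Over $\cU$ we have $F_\Sigma=(\bar F\times T^*\cG)/\pm1$, where the sign acts on $h$ and on spinors, and
\[
\theta_{\rm cl}\equiv\int_\Sigma\Pi(\delta e)+\ip{\psi}{eJ\delta\psi}+\tr(G\,h^{-1}\delta h).
\]
The Lorentz constraint is $G=0$.
\end{proposition}

\begin{proof}
If $\rho(T)=0$, then $T=[\mathsf L_eG,e]$ for a unique $G$. The connection $\hat\omega=\omega-\mathsf L_eG$ has zero supertorsion, and \eqref{eq:Le} gives $\theta_{\rm cl}(e,\omega,\psi)=\theta_{\rm cl}(e,\hat\omega,\psi)+\int\tr(Gh^{-1}\delta h)$. The moment map of $\cG$ is proportional to $[T,e]$. So gauge transforming $(e,\hat\omega,\psi)$ by $h^{-1}$ changes the first term only by an exact form, and takes the triple into $\bar F$.
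\end{proof}

\section{The BFV action of $N=1$, $D=4$ supergravity}\label{sec:BFV}

\subsection{The explicit action}
Extend $F_\Sigma|_\cU$ by ghosts $c,\xi,\lambda,\chi$ for Lorentz transformations, tangential diffeomorphisms, normal diffeomorphisms and supersymmetry, and by their momenta $b,\xi^\dagger,\lambda^\dagger,\chi^\dagger$. Call the result $\cF_\Sigma$, with potential
\begin{equation}\label{eq:can}
\vartheta=\int_\Sigma\Pi(\delta e)+\ip{\psi}{eJ\delta\psi}+\delta\lambda\,\lambda^\dagger+\delta\xi^j\xi^\dagger_j+\chi^\dagger\delta\chi+\tr(Gh^{-1}\delta h-b\,\delta c).
\end{equation}
In this section $(e,\omega,\psi)$ denotes a point of $\bar F$, and $\chi^\dagger=\vol\,\varkappa$. Put
\begin{align*}
H_\lambda&=\int_\Sigma\lambda\Big(\tr\big(Jne(F_\omega+m^2e^2)\big)+\ip{\psi}{nJ(d_\omega\psi+2me\psi)}\Big),\\
M_\chi&=2\int_\Sigma\ip{\chi}{eJ(d_\omega\psi+me\psi)},\qquad
P_\xi=-\int_\Sigma\tfrac12\tr(Je^2L_\xi\omega)+\ip{\psi}{eJL_\xi\psi}.
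\end{align*}
Define a vector field $\zeta$, an $\fl$-valued function $\fc$ and a symmetric tensor $k$ by the pointwise linear conditions
\begin{gather}
g^\partial(\zeta,\cdot)=-\tfrac14\ip{\chi}{e\chi}-\epsilon\lambda\,d\lambda+\tfrac12\lambda\ip{\chi}{n\psi},\label{eq:zeta}\\
[\fc,e]-L_\xi e+d_\omega(\lambda n)-2\Gamma(\chi,\psi)\in T_e\cS,\label{eq:c}\\
2k^{jl}p_{jl}=\varkappa(x\chi)\quad\text{whenever }[x,e]+\vartheta^jp_{jl}\gamma^l\in T_e\cS,\ x\in\fl,\ p\text{ symmetric}.\label{eq:k}
\end{gather}

\begin{theorem}\label{thm:BFV}
For every slice and every $m$, the functional $S=S_0+S_1+S_2$ given by
\begin{align*}
S_0&=\int_\Sigma\tr(Gc)+H_\lambda+M_\chi+P_\xi,\\
S_1&=\int_\Sigma\tr(bc^2)-\Big(L_\xi\lambda+\tfrac\epsilon4\ip{\chi}{n\chi}\Big)\lambda^\dagger+\Big(\zeta-\tfrac12[\xi,\xi]\Big)^j\xi_j^\dagger\\
&\qquad\qquad+\chi^\dagger\big(\fc\chi-L_\xi\chi-\iota_\zeta\psi+m\lambda n\chi\big),\\
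S_2&=-\epsilon\int_\Sigma\lambda\,\vol\,\Big(k^{jl}k_{jl}-\tfrac12(\tr k)^2-\tfrac1{32}\varkappa(J\chi)^2\Big)
\end{align*}
is a BFV action for the constraints of supergravity on $F_\Sigma|_\cU$.
\end{theorem}

\begin{proof}
\emph{Step 1: the Lorentz factor.} On the variables $(h,G,c,b)$, define a cohomological vector field by $Qh=hc$ and $Qb=G-[c,b]$. Then $Qc=-c^2$ and
\begin{equation}\label{eq:Lor}
Q\tr(b\,h^{-1}\delta h)=\tr(Gh^{-1}\delta h-b\,\delta c).
\end{equation}
This potential is $Q$-invariant, so the Hamiltonian of $Q$ is its contraction with $Q$, namely $\int\tr(Gc+bc^2)$. It remains to treat the space $\bar\cF$ of all the other variables.

\emph{Step 2: an invariant submanifold.} A superfield $E$ on $\Sigma$ with non-null body can be written uniquely as $\exp(\iota_\xi)(\lambda n+e+E_2+E_3)$. Let $\cN$ be the submanifold of superfields with $E_2=E_3=0$ and $e$ a section of $\cS$. On $\cN$ write $\Phi=\exp(\iota_\xi)\Phi'$, with
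\[
E'=\lambda n+e,\qquad W'=W_0+W_1+W_2+W_3,\qquad\Psi'=\chi+\Psi_1+\Psi_2+\Psi_3.
\]
Let $\cZ\subset\cN$ be cut out by the $Q$-variations of the equations of $\cN$. It is $Q$-invariant because $Q^2=0$. By \eqref{eq:frame}, its equations are
\begin{align}
&Qe=[W_0,e]-L_\xi e+d_{W_1}(\lambda n)-2\Gamma(\chi,\Psi_1)\in T_e\cS,\label{eq:Z1}\\
&d_{W_1}e+[W_2,\lambda n]=\Gamma(\Psi',\Psi')_2,\label{eq:Z2}\\
&[W_2,e]+[W_3,\lambda n]=\Gamma(\Psi',\Psi')_3.\label{eq:Z3}
\end{align}

\emph{Step 3: Darboux coordinates.} Put $X=E'\Psi'$. Define $\psi$ and $\chi^\dagger$ by
\[
e\psi=X_2=e\Psi_1+\lambda n\Psi_2,\qquad\chi^\dagger=-2\ip{X_3}{J\,\cdot\,},\qquad X_3=e\Psi_2+\lambda n\Psi_3.
\]
Since $\lambda^2=0$, we have $\lambda\psi=\lambda\Psi_1$. Therefore, in form degree three,
\[
\ip{\Psi'}{E'J\delta\Psi'}=-\ip{X_3}{J\delta\chi}+\ip{\chi+\psi}{E'J\delta\Psi'}.
\]
Now use $E'J\delta\Psi'=J\delta X+\delta E'J\Psi'$ and $\ip{\psi}{\delta eJ\psi}=0$. This gives
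\[
\ip{\Psi'}{E'J\delta\Psi'}\equiv\ip{\psi}{eJ\delta\psi}+\chi^\dagger\delta\chi+\ip{\chi+\psi}{\delta E'J\Psi'}.
\]
Define $\Pi,\lambda^\dagger,\xi^\dagger$ by the three-form parts of
\begin{align}
\Pi(\delta e)+\delta\lambda\,\lambda^\dagger&=-\tfrac12\tr(J\delta(E'^2)W')+\ip{\chi+\psi}{\delta E'J\Psi'},\label{eq:D1}\\
\delta\xi^j\xi_j^\dagger&=\tfrac12\tr(JE'^2\iota_{\delta\xi}W')-\ip{X}{J\iota_{\delta\xi}\Psi'}.\label{eq:D2}
\end{align}
We obtain a map $\pi_0\colon\cZ\to\bar\cF$, and by \eqref{eq:frame} it satisfies $\theta_\Sigma\equiv\pi_0^*\vartheta$.

These equations can be solved in triangular order by Lemma \ref{lem:lin}:
\begin{itemize}
\item $\chi^\dagger$ determines the component of $\Psi_2$ in $e^2\Omega^0(\bS)$, and then $\psi$ determines $\Psi_1$;
\item \eqref{eq:Z3} determines $[W_2,e]$, while $(\xi^\dagger,\lambda^\dagger)$ determine $[JW_2,e]$;
\item \eqref{eq:Z2} and $\Pi$ determine $W_1$;
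\item \eqref{eq:Z1} determines $W_0$.
\end{itemize}
Thus $\cZ$ is a graded vector bundle over $\bar\cF$. Its fibre coordinates are $\Psi_3$, $W_3$ and the remaining components of $\Psi_2$ and $W_2$. The solution is polynomial in the ghosts and their momenta.

\emph{Step 4: the master equation.} By Lemma \ref{lem:AKSZ}, on $\cZ$ we have
\[
\iota_Q\pi_0^*\delta\vartheta=\delta\int_\Sigma\bL(\Phi).
\]
Contracting with vertical vectors shows that $\int_\Sigma\bL(\Phi)=\pi_0^*\bar S$ for a local functional $\bar S$. Since $\delta\vartheta$ is nondegenerate, $Q$ projects to the Hamiltonian vector field of $\bar S$. That vector field therefore squares to zero, and $\{\bar S,\bar S\}=0$. We compute $\bar S$ on the zero section of $\cZ$.

\emph{Step 5: orders zero and one.} When the momenta vanish, so do $\Psi_2$ and $W_2$, while $\Psi_1=\psi$, $W_1=\omega$ and $W_0=\fc$. Then $\bar S$ is linear in the ghosts, and the coefficient of $W_0$ vanishes because $T=0$. Expanding \eqref{eq:L} with the help of \eqref{eq:frame} gives $H_\lambda+M_\chi+P_\xi$; for $M_\chi$ one integrates by parts and uses the Fierz identity.

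By Lemma \ref{lem:AKSZ}, this expression pairs $\iota_\xi e+\lambda n$ and $\chi+\iota_\xi\psi$ with the pullbacks of the Einstein and Rarita--Schwinger equations. These are evaluated on the connection $\hat\omega$ of Proposition \ref{prop:split}, which differs from the original one by a multiple of $G$. So $S_0$ generates the constraint ideal of \cite{CFR26}, deformed by $m$.

By Hamilton's equations, the derivatives of $\bar S$ in $\lambda^\dagger,\xi^\dagger,\chi^\dagger$ are $Q\lambda,Q\xi,Q\chi$. The zero-form parts of \eqref{eq:Q} read
\begin{align*}
Q(\lambda n)&=[W_0,\lambda n]-L_\xi(\lambda n)-\iota_\zeta e-\Gamma(\chi,\chi),\\
Q\chi&=W_0\chi-L_\xi\chi-\iota_\zeta\Psi_1+m\lambda n\chi,
\end{align*}
where $\zeta=Q\xi+\frac12[\xi,\xi]$. The normal part of the first equation gives $Q\lambda=-L_\xi\lambda-\frac\epsilon4\ip{\chi}{n\chi}$. Applying $Q$ to $\eta(\lambda n,e)=0$ and using \eqref{eq:Z1} gives \eqref{eq:zeta}, with $\Psi_1$ in place of $\psi$. Setting the momenta to zero yields $S_1$.

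\emph{Step 6: higher orders.} The ghost $\xi$ does not occur in \eqref{eq:Z2}--\eqref{eq:D2}. Hence it enters $Q\lambda,Q\xi,Q\chi$ only through $-L_\xi\lambda$, $-\frac12[\xi,\xi]$ and $(\fc_\xi-L_\xi)\chi$, where $\fc_\xi$ is the $\xi$-dependent part of $\fc$. None of these contains momenta. So the terms of $\bar S$ of order at least two are independent of $\xi$.

Set $\xi=0$ and assign the following weights:
\[
\begin{array}{c|ccccccc}
&\lambda&\chi&e&\psi&d,\ m,\ \Pi,\ W_1&\chi^\dagger,\ \Psi_2&\xi^\dagger,\ \lambda^\dagger,\ W_2\\\hline
\text{weight}&-2&-1&0&1&2&3&4
\end{array}
\]
With $W_0$ of weight zero, all the equations above are homogeneous, and $\bar S$ has weight $2$. A monomial with $r$ momenta has $r+1$ ghosts, at most one of which is an undifferentiated $\lambda$. Its weight is therefore at least $3r-(r+2)$, which forces $r\le2$. For $r=2$ the monomial is of the form $\lambda\chi\chi\chi^\dagger\chi^\dagger$, without derivatives and with a coefficient depending on $e$.

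This term is computed in Lemma \ref{lem:quartic}, with $\alpha=0$ and $\Pi=0$. In that case \eqref{eq:K} and \eqref{eq:k} give $k=2(\tr K\cdot1-K)$, so $-4q(K,K)=k^{jl}k_{jl}-\frac12(\tr k)^2$. Also $\varkappa(J\chi)=-12z_2$. Formula \eqref{eq:r} then becomes $S_2$.
\end{proof}

\subsection{Reduction to rank one}
Fix a volume form $\vol_*$ compatible with the orientation of $\Sigma$, and put
\[
\ell=\log(\vol/\vol_*),\qquad s=\tfrac16(-1+\sqrt3\,J).
\]
Define the spinor $\varsigma$ by $\chi^\dagger=-2\ip{e^3\varsigma}{J\,\cdot\,}$, and write $\psi=\vartheta^j\psi_j$.

\begin{theorem}\label{thm:rank}
Let the slice be balanced. The variables
\[
e,\quad\xi,\quad\lambda,\quad\psi'=\psi-\lambda ne\varsigma,\quad\chi'=\exp(-s\ell)\big(\chi+\tfrac13\lambda n\gamma^j\psi_j\big)
\]
are part of a local system of Darboux coordinates on $\cF_\Sigma$ in which $S$ is linear in the ghost momenta. In other words, the constraints
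\[
G,\qquad P_\xi,\qquad M_{\exp(s\ell)\chi},\qquad H_\lambda-\tfrac13M_{\lambda n\gamma^j\psi_j}
\]
admit a BFV action of rank one.
\end{theorem}

Here ``local'' refers to $\Sigma$: the change of coordinates is pointwise, and it is defined on all of $\cF_\Sigma$.

\begin{proof}
We use the notation of Appendix \ref{app:tools}, where the timelike case is reduced to the spacelike one. Put $\phi=\lambda ne\varsigma$. Then
\[
\ip{\psi}{eJ\delta\psi}\equiv\ip{\psi'}{eJ\delta\psi'}+2\ip{\psi'}{eJ\delta\phi}+\ip{\phi}{\delta eJ\psi'}+\ip{\phi}{eJ\delta\phi}.
\]
The last term equals $6\,\delta\lambda\,\lambda(\varsigma,\varsigma)\vol$, and we absorb it into $\lambda^\dagger$. The two middle terms are linear in $\psi'$. The identity $\varepsilon_{kjl}\sigma_j\sigma_l=2i\sigma_k$ shows that their part along $\delta\chi^\dagger$ is $\delta\chi^\dagger(\frac13\lambda\sigma_j\psi_j)$. Since $\chi^\dagger\delta\chi\equiv\delta\chi^\dagger\chi$, this part is absorbed by passing to $\tilde\chi=\chi+\frac13\lambda n\gamma^j\psi_j$. The rest is a combination of $\delta\lambda$ and $\delta e$, which we absorb into $\lambda^\dagger$ and $\Pi$. Finally,
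\[
\chi^\dagger\delta\tilde\chi=\chi^\dagger\exp(s\ell)\,\delta\chi'-\delta\ell\;\chi^\dagger s\tilde\chi,
\]
and the last term is absorbed into $\Pi$. This defines an invertible triangular change to Darboux coordinates, denoted by primes, with $\xi^\dagger$ unchanged. It preserves the weights. When the momenta vanish, it fixes the classical fields and turns $S_0$ into the stated constraints.

The spinor $\tilde\chi$ is built from $E'$ and $\Psi'$ equivariantly under Lorentz transformations and diffeomorphisms. Hence the $\xi$-dependent part of $Q\tilde\chi$ is $(\fc_\xi-L_\xi)\tilde\chi$, and that of $Q\chi'$ contains no momenta. Step 6 therefore applies in the new coordinates. The only possible term of order at least two is found by setting $d$, $m$, $\xi$, $\psi'$, $\Pi'$, $\xi^\dagger$ and $\lambda'^\dagger$ to zero. On this locus
\[
\psi=\phi,\qquad\lambda^\dagger=-6\lambda(\varsigma,\varsigma)\vol,\qquad\Pi(\vartheta^jp_{jl}\gamma_l)=\tr p\;\varkappa(s\chi)\,\vol.
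\]
This is the situation of Lemma \ref{lem:quartic} with $\alpha=1$.

Write $K=\kappa1+K^\circ$ with $K^\circ$ traceless. Equation \eqref{eq:K} says that, for all $p$ tangent to the slice,
\[
3p_{jl}\varepsilon_{jlk}\im Y_k-8\kappa\tr p+4\tr(pK^\circ)=\tr p\;\varkappa(s\chi).
\]
Taking $p=1$, which is allowed because $\mathsf A1=0$, gives
\[
\kappa=-\tfrac18\varkappa(s\chi)=\tfrac14(-z_1+\sqrt3\,z_2).
\]
Traceless $p$ gives $4K^\circ=-3\mathsf A^*(\varepsilon_{jlk}\im Y_k)$. As $\mathsf{AA}^*=1$, we get $4\tr(K^\circ)^2=\frac92|{\im Y}|^2=\frac92(N-z_1^2)$. Since $-4q(K,K)=-24\kappa^2+4\tr(K^\circ)^2$, formula \eqref{eq:r} becomes
\begin{align*}
r&=3z_1^2+\tfrac92z_2^2-\tfrac92N-12z_1\kappa-24\kappa^2+\tfrac92(N-z_1^2)\\
&=\tfrac92z_2^2-24\big(\kappa+\tfrac14z_1\big)^2=0.\qedhere
\end{align*}
\end{proof}

\begin{proposition}
The rank cannot be lowered further in general. For $\Sigma=T^3$ and $m=0$, no Darboux coordinates around the flat data give $S$ rank zero.
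\end{proposition}

\begin{proof}
Fix a constant coframe $e$ and a slice through it. The superfields $E=\iota_\xi e+\lambda n+e$, $W=0$, $\Psi=\chi$, with constant $\xi,\lambda,\chi$, form a $Q$-invariant submanifold of $\cZ$. Take its image in $\cF_\Sigma$, with $h=1$ and $G=c=b=0$. On this image $Q\lambda=-\frac\epsilon4\ip{\chi}{n\chi}\neq0$. It lies over a single classical point, so any system of ghost coordinates restricts to linear functions on it that separate its points. In rank zero $Q$ would annihilate all of them, a contradiction.
\end{proof}

\section{The BV-BFV extension on a general spacetime}\label{sec:bulk}

Let $M$ be a compact spin $4$-manifold with boundary $\Sigma$. Consider superfields on $M$ with invertible coframe, and write
\begin{equation}\label{eq:bulkE}
E=\exp(\iota_\xi)(e+E_2+E_3+E_4),
\end{equation}
where now $\xi$ is a vector field on $M$. The BV space $\cF_M$ of \cite{GM25} is the quotient of the space of superfields by the kernel $\mathcal K$ of $\varpi_M$. Its BV action is $S_M=\int_M\bL(\Phi)$, which extends the first-order action \eqref{eq:L}. Regularity of $\mathcal K$ is proved in \cite{GM25}; we need a slightly more precise statement.

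\begin{lemma}\label{lem:bulk}
The distribution $\mathcal K$ is pointwise and regular. The objects $\xi$, $e$, $E_2$, $Q$, $S_M$ and $\theta_\Sigma$ descend to $\cF_M$, where $\iota_Q\varpi_M=\delta S_M+\theta_\Sigma$. Moreover, $\iota_\bY\varpi_\Sigma=0$ for all $\bY\in\mathcal K$.
\end{lemma}

\begin{proof}
Take $\bY$ odd. It lies in $\mathcal K$ if and only if $\iota_\bY\varpi$ vanishes as an inhomogeneous form, that is,
\begin{equation}\label{eq:ker}
[\bY_E,E]=0,\qquad 2E\bY_\Psi=\bY_E\Psi,\qquad[E,J\bY_W]+2\Gamma(\Psi,J\bY_\Psi)=0.
\end{equation}
These equations restrict to $\Sigma$, which proves the last claim.

At a point of $M$, the components of $E$ generate the exterior algebra. After an automorphism of this algebra we may thus assume $E=e$. In four dimensions, $[e,\cdot]$ is injective on $\Omega^p(V)$ for $p\le2$. The map $[e,J\cdot]\colon\Omega^p(\fl)\to\Omega^{p+1}(V)$ is injective for $p\le1$ and onto for $p\ge1$ \cite{Can24}. Multiplication by $e$ on $\Omega^p(\bS)$ is injective for $p\le1$, as in Lemma \ref{lem:lin}(1), and by duality onto for $p\ge2$.

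It follows that $\bY_E$ has form degree at least three. The second and third equations can then always be solved, with $\bY_\Psi$ of degree at least two. So $\mathcal K$ has constant rank. On the body it is spanned by directions of negative ghost degree, so the quotient exists by the formal Frobenius theorem. Undoing the automorphism gives $\bY_E\in\exp(\iota_\xi)\Omega^{\ge3}$. By uniqueness of \eqref{eq:bulkE}, $\bY$ annihilates $\xi$, $e$ and $E_2$.

The second equation in \eqref{eq:ker} gives $\ip{\Psi}{EJ\bY_\Psi}=-\frac12\ip{\Psi}{J\bY_E\Psi}=0$. Tracing the third against $E$ then gives $\tr(JE^2\bY_W)=0$. Hence $\iota_\bY\theta=0$ and $\theta_\Sigma$ descends. By Lemma \ref{lem:AKSZ}, so does $S_M$. Finally $Q\varpi_M=-\varpi_\Sigma$, so $[Q,\bY]\in\mathcal K$ and $Q$ descends.
\end{proof}

\begin{definition}
Fix a slice and restrict $\cF_M$ to the open set where $e|_\Sigma\in\cU$. Let $\cF^r_M\subset\cF_M$ be defined by the boundary conditions
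\begin{equation}\label{eq:bc}
\rho(E_2|_\Sigma)=0,\qquad Q\big(\rho(E_2|_\Sigma)\big)=0.
\end{equation}
\end{definition}

The form $E_2$ parametrizes the antifield of $\omega$, so \eqref{eq:bc} is the analogue of the two structural constraints of \cite{CFR26}. Here they are imposed on $\partial M$ only, and they do not depend on the slice.

\begin{theorem}\label{thm:BVBFV}
Let $M$ be any compact spin $4$-manifold with boundary $\Sigma$, and let $m\in\mathbb{R}$.
\begin{enumerate}
\item $\cF^r_M$ is a $Q$-invariant, weakly symplectic submanifold of $\cF_M$. It contains every classical solution, and at each solution the inclusion is a quasi-isomorphism of tangent complexes.
\item There are a $Q$-map $\pi\colon\cF^r_M\to\cF_\Sigma$, which is a submersion, and a local boundary functional $f$ such that
\[
\iota_Q\varpi_M=\delta(S_M+f)+\pi^*\vartheta.
\]
\end{enumerate}
Thus $\cF^r_M$ and the image of $\pi$, with the action of Theorems \ref{thm:BFV} and \ref{thm:rank}, form a BV-BFV pair.
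\end{theorem}

The proof uses the following normal form, established in Appendix \ref{app:normal}.

\begin{lemma}\label{lem:normal}
Suppose that a superfield on $\Sigma$ is given in the form
\[
E=\exp(\iota_\xi)\big(\lambda n+e+[\mathsf L_e\beta,e]+\lambda E_2'+E_3\big),\qquad e\in\cU.
\]
Then there are pointwise functions $g,\tilde h,b$ of these data such that $\hat E=g^{-1}Eg$ satisfies the equations of $\cN$ and
\[
-\tfrac12\int_\Sigma\tr(J\hat E^2g^{-1}\delta g)\equiv\int_\Sigma\tr(b\,\tilde h^{-1}\delta\tilde h).
\]
To first order in the variables of nonzero degree, $b=\beta$, $\tilde h=h$ and $g=(1+\mathsf L_e\beta+u_2)h$, where $u_2$ is a two-form with $[Ju_2,e]=0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:BVBFV}]
(1) Invariance follows from $Q^2=0$. The first condition in \eqref{eq:bc} fixes six components of $E_2|_\Sigma$. The second is $\rho(T|_\Sigma)=0$ up to terms containing antifields. By Lemma \ref{lem:lin}(4), it fixes the six components of $\omega|_\Sigma$ that do not enter $\Pi_\omega$. So $\cF^r_M$ is a submanifold. Variations supported in the interior are unconstrained, so $\varpi_M$ stays weakly nondegenerate.

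Solutions have $T=0$ and hence satisfy \eqref{eq:bc}. At a solution, the differentials of the two conditions map the tangent complex of $\cF_M$ onto a two-term complex whose differential is an isomorphism. The kernel is the tangent complex of $\cF^r_M$, which proves the last claim.

(2) We first work on the preimage of $\cF^r_M$ in the superfields. Along $\Sigma$, decompose the bulk ghost as $\xi^\top+\lambda\partial_n$, where $\xi^\top$ is tangent to $\Sigma$ and $\iota_{\partial_n}e=n$. Then
\[
E|_\Sigma=\exp(\iota_{\xi^\top})\big((1+\lambda\iota_{\partial_n})(e+E_2+E_3+E_4)\big)\big|_\Sigma.
\]
So the coframe and the two-form part of $E|_\Sigma$ differ from $e|_\Sigma$ and $E_2|_\Sigma$ by explicit multiples of $\lambda$. By \eqref{eq:bc}, $E|_\Sigma$ has the form required in Lemma \ref{lem:normal}.

Let $\hat\Phi$ be obtained from $\Phi|_\Sigma$ and $g$ as in Lemma \ref{lem:gauge}. It is a $Q$-map with values in $\cN$, hence with values in $\cZ$. Define
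\[
\pi=\big(\pi_0\hat\Phi;\ \tilde h,\ G=Qb+[c,b],\ c=\tilde h^{-1}Q\tilde h,\ b\big).
\]
The sign ambiguity of $h$ is the one divided out in $\cF_\Sigma$. By Steps 1 and 4 of Theorem \ref{thm:BFV}, $\pi$ is a $Q$-map. Lemma \ref{lem:gauge}, Lemma \ref{lem:normal}, Step 3 and \eqref{eq:Lor} give
\begin{equation}\label{eq:main}
\theta_\Sigma=\pi^*\vartheta+\delta f
\end{equation}
for a local functional $f$ on $\Sigma$.

To see that $\pi$ is a submersion, we compute its differential on the body, degree by degree.
\begin{itemize}
\item In degree zero, $Qg$ contributes $\mathsf L_eG$ to the connection. So $\pi$ is the restriction to $\Sigma$ followed by the isomorphism of Proposition \ref{prop:split}.
\item In degree one, the zero-form parts of $E$ and $\Psi$ give $(\xi,\lambda)$ and $\chi$. The ghost $c$ is $h^{-1}W_0h$ plus terms in $\xi$ and $\lambda$.
\item In degree $-1$, we have $b=\beta$, and $\chi^\dagger$ corresponds to $e\Psi_2$. Since $[Ju_2,e]=0$, the pair $(\xi^\dagger,\lambda^\dagger)$ corresponds to $[JW_2,e]$ plus a differential operator applied to $\beta$.
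\end{itemize}
All these boundary values can be prescribed freely and extended into $M$. Hence $d\pi$ has a right inverse.

For $\bY\in\mathcal K$, Lemma \ref{lem:bulk} and \eqref{eq:main} give $\iota_\bY\pi^*\delta\vartheta=0$. Since $\pi$ is a submersion and $\delta\vartheta$ is nondegenerate, $d\pi(\bY)=0$. So $\pi$ descends to $\cF^r_M$, and by \eqref{eq:main} so does $f$. Lemma \ref{lem:bulk} now gives the stated identity.
\end{proof}

\section{A short summary}

The BFV action of supergravity is the classical Lagrangian evaluated on a $Q$-invariant space of superfields. In Darboux coordinates it has the closed form of Theorem \ref{thm:BFV}, and a pointwise canonical transformation brings it to rank one. The same BFV theory is induced from the bulk on any compact spacetime, under boundary conditions that lose no solutions.

We point out the limits of these statements. The rank-one coordinates use background structures, namely a balanced slice and a volume form. They cover a full connected component of spacelike coframes, but only a neighbourhood of each timelike one. In the bulk we used the BV action in the form given in \cite{GM25}, and we did not match it term by term with that of \cite{CFR25}. Our results are classical: we make no claim about a quantum pushforward on general $M$. We also do not address the analytic regularity needed to identify the degree-zero BFV cohomology with functions on the reduced phase space.

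\appendix

\section{Tools, lemmata and identities}\label{app:tools}

\subsection{Superfield identities}
Put $B=E^2$, $X=E\Psi$ and $\Gamma=\Gamma(\Psi,\Psi)$. Variables of this kind are familiar from the chiral formulation of supergravity \cite{CDJM91}. The definition of $\Gamma$ gives, for $\fl$-valued $x$,
\begin{equation}\label{eq:star}
\tr([\Gamma,E]x)=2\ip{\Psi}{Ex\Psi}=-2\ip{X}{x\Psi}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:AKSZ}]
Let $D=Q-d$ and $A=W+mE$. Then \eqref{eq:Q} gives $DA=A^2-m\Psi\ip{\Psi}{\cdot}$ and $D\Psi=A\Psi$. It follows that $D^2A=D^2\Psi=0$. So $Q^2=0$ for $m\ne0$, and for $m=0$ by continuity.

By the Fierz identity, $QB=d_WB-[\Gamma,E]$ and $QX=d_WX-mB\Psi$. Moreover,
\begin{gather*}
\bL=\tfrac12\tr\big(JB(F_W-m\Lambda(\Psi,\Psi)+\tfrac12m^2B)\big)-\ip{X}{J(d_W\Psi+\tfrac12mX)},\\
\theta=\tfrac12\tr(JB\delta W)-\ip{X}{J\delta\Psi}.
\end{gather*}
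Varying $B,X,W,\Psi$ independently and using \eqref{eq:star}, we find
\[
\delta\bL+d\theta=\tfrac12\tr(J\delta B\,QW)+\tfrac12\tr(J\,QB\,\delta W)-\ip{\delta X}{JQ\Psi}-\ip{QX}{J\delta\Psi}=\iota_Q\varpi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gauge}]
Equations \eqref{eq:Q} say that $\Phi$ is flat for the differential $-D$, and flatness is gauge invariant. With $\tau=g^{-1}\delta g$ we have
\[
g^{-1}\delta W\,g=\delta\hat W-D\tau+[\hat W,\tau],\qquad g^{-1}\delta\Psi=\delta\hat\Psi+\tau\hat\Psi.
\]
Using $D\hat B=[\hat W,\hat B]-[\hat\Gamma,\hat E]$ and \eqref{eq:star}, we obtain
\[
\theta(\Phi)-\theta(\hat\Phi)=-\tfrac12\tr\big(J\hat B(D\tau-[\hat W,\tau])\big)-\ip{\hat X}{J\tau\hat\Psi}=-\tfrac12D\tr(J\hat B\tau).
\]
Integration over $\Sigma$ gives the claim.
\end{proof}

\subsection{Orthonormal frames}
Our pointwise statements are rank conditions or polynomial identities, so they survive complexification. Adjoin a scalar $\sqrt{-1}$, distinct from $J$. For a timelike coframe with $\gamma_3^2=-1$, multiply $n$ and $\vartheta^3$ by $\sqrt{-1}$, and divide $\gamma_3$ and $\lambda$ by $\sqrt{-1}$. This produces a spacelike frame. It leaves $e$, $\lambda n$ and $\lambda\,\vol$ unchanged, and divides $\varkappa$ and $k$ by $\sqrt{-1}$. It therefore suffices to compute for $\epsilon=-1$, and this substitution accounts for the factor $-\epsilon$ in $S_2$.

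Write $i$ for $J$, and put $\sigma_j=n\gamma_j$. Then $\sigma_j\sigma_l=\delta_{jl}+i\varepsilon_{jlk}\sigma_k$. Let $(u,v)$ be the Hermitian form, linear in $v$, with real part $\ip{u}{nv}$. The $\sigma_j$ are self-adjoint for it, and
\[
\ip{u}{\gamma_jv}=-\re(u,\sigma_jv),\qquad e^2=2i\sigma_j{*\vartheta^j},\qquad e^3=-6nJ\vol,\qquad\varkappa=-12\re(\varsigma,\cdot).
\]
For a complex matrix $Z$, let $A=\vartheta^jZ_{jl}\,i\sigma_l$ and $w={*\vartheta^j}Z_{jl}\,i\sigma_l$. Let $\dot e=\vartheta^j(p_{jl}\gamma_l+y_jn)$, and put $q(p,p')=\tr p\tr p'-\tr(pp')$. Then
\begin{align}
[A,e]&=-2{*\vartheta^k}\big((\tr\re Z\,\delta_{kl}-\re Z_{lk})\gamma_l+\varepsilon_{jlk}\im Z_{jl}\,n\big),\label{eq:A1}\\
\Pi_A(\dot e)&=-4\big(q(p,\im Z)+y_j\varepsilon_{jkl}\re Z_{kl}\big)\vol,\label{eq:A2}\\
[w,e]&=-2\big(\varepsilon_{ljk}\re Z_{jl}\,\gamma_k+\tr\im Z\;n\big)\vol.\label{eq:A3}
\end{align}

\begin{proof}[Proof of Lemma \ref{lem:lin}]
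(1) If $e\,\vartheta^j\gamma_ju_j=0$, then $u_j=-u_l$ for all $j\ne l$, so all $u_j$ vanish. Bijectivity follows by counting dimensions. The splitting follows from the invertibility of $e^3$.

(2) By \eqref{eq:A3}, the map records the trace and the antisymmetric part of $Z$.

(3) By \eqref{eq:A1}, the map is onto, and its kernel consists of the imaginary symmetric $Z$. Lorentz variations are those with $p$ antisymmetric. The claim follows from \eqref{eq:A2}, because $q$ is nondegenerate on symmetric matrices.

(4) By \eqref{eq:A2}, $\Pi_A$ records everything but the real symmetric part of $Z$. By \eqref{eq:A1}, $\rho([A,e])$ records exactly that part.
\end{proof}

For even spinors $\chi,\varsigma$, put
\[
z=z_1+iz_2=(\chi,\varsigma),\qquad Y_j=(\chi,\sigma_j\varsigma),\qquad N=(\chi,\chi)(\varsigma,\varsigma).
\]
The completeness relation for the Pauli matrices gives
\begin{equation}\label{eq:fierz}
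|{\re Y}|^2=N-z_2^2,\qquad|{\im Y}|^2=N-z_1^2,\qquad(\chi,\sigma_j\chi)(\varsigma,\sigma_j\varsigma)=2|z|^2-N.
\end{equation}

\section{Proofs of Sections \ref{sec:phase}, \ref{sec:BFV} and \ref{sec:bulk}}\label{app:proofs}

\subsection{Balanced slices}\label{app:slice}

\begin{proof}[Proof of Lemma \ref{lem:slice}]
Let $e_*$ be spacelike. Each sheet of the unit hyperboloid is contractible, so a Lorentz transformation makes the normal of $e_*$ locally constant. Then $e_*=f^j\gamma_j$ for a global coframing $f$. Take
\[
\cS=\{(Uf)^j\gamma_j:\ U\text{ upper triangular with positive diagonal}\}.
\]
By Gram--Schmidt, this is a slice whose domain contains the component of $e_*$. Its tangent matrices $p$ are the triangular ones, so it is balanced.

Let $e_*$ be timelike. Its image splits into a timelike line bundle and an oriented spacelike plane bundle. Write locally $e_*=f^j\gamma_j$ in an adapted orthonormal frame, with $\gamma_3$ timelike. Consider the coframes $\vartheta^j\gamma_j$ with
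\[
\vartheta^3=\exp(a+v)f^3,\qquad\binom{\vartheta^1}{\vartheta^2}=\exp(a)R_\Theta P\binom{f^1}{f^2}+\mathbf{s}f^3.
\]
Here $a,v\in\mathbb{R}$ and $\mathbf s\in\mathbb{R}^2$. The matrix $P$ is positive and symmetric, with eigenvalues $\exp(\pm r)$, and $R_\Theta$ is the rotation by an angle $\Theta(r,v)$ to be chosen. This family is independent of the adapted frame. The parameters are coordinates on metrics, so near $e_*$ the family is a slice. It is stable under small rescalings, so $\mathsf Ag^\partial=0$.

For $j=1,2$, the entries $p_{3j}$ are free and $p_{j3}=0$, as in the triangular case. It remains to check that the antisymmetric part of $p_{12}$ is a linear form of norm one in the block-diagonal entries. Write $P=\cosh r+\sinh r\,\left(\begin{smallmatrix}\cos t&\sin t\\\sin t&-\cos t\end{smallmatrix}\right)$. From $\dot PP^{-1}$ one reads off that this form is $\pm\dot\Theta\pm\sinh^2r\,\dot t$. Half the squared norm of the traceless symmetric block-diagonal part of $p$ is
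\[
\dot r^2+\sinh^2r\cosh^2r\,\dot t^2+\tfrac13\dot v^2.
\]
The condition is therefore $\Theta_r^2+3\Theta_v^2+\tanh^2r=1$. On the hyperbolic plane of matrices $P$, consider the Cauchy problem
\[
\Theta_v=\Big(\tfrac13\big(\cosh^{-2}r-|\nabla\Theta|^2\big)\Big)^{1/2},\qquad\Theta|_{v=0}=0.
\]
By Cauchy--Kovalevskaya it has a unique analytic solution near $P=1$, $v=0$. By uniqueness this solution is rotation invariant, so it satisfies the condition.
\end{proof}

\subsection{The quartic term}

\begin{lemma}\label{lem:quartic}
Let $\epsilon=-1$, $\alpha\in\mathbb{R}$ and $\phi=\lambda ne\varsigma$. Set $d$, $m$ and $\xi$ to zero in the formulas defining $\bar S$, and put
\[
\psi=\alpha\phi,\qquad\xi^\dagger=0,\qquad\lambda^\dagger=-6\alpha^2\lambda(\varsigma,\varsigma)\vol.
\]
Let $\Pi$ be bilinear in $\chi$ and $\varsigma$. Define the real symmetric matrix $K$ by requiring, for all $\dot e=\vartheta^j(p_{jl}\gamma_l+y_jn)$ tangent to $\cS$,
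\begin{equation}\label{eq:K}
\Pi(\dot e)=\big(3p_{jl}\varepsilon_{jlk}\im Y_k-6y\cdot\re Y-4q(p,K)\big)\vol.
\end{equation}
If $\dot e-[x,e]$ is tangential and symmetric, the first two terms in the bracket add up to $\varkappa(x\chi)$. The integrand of $\bar S$ is $\lambda\,\vol\,r$, where
\begin{equation}\label{eq:r}
r=-\tfrac92z_2^2+3\alpha z_1^2+9\alpha z_2^2-\tfrac32\alpha(\alpha+2)N-4\alpha z_1\tr K-4q(K,K).
\end{equation}
\end{lemma}

\begin{proof}
The statement about $\varkappa(x\chi)$ follows from $[i\sigma_l,\gamma_j]=-2\varepsilon_{ljk}\gamma_k$ and $[\sigma_l,\gamma_j]=2\delta_{lj}n$.

On the zero section of $\cZ$ we have $\Psi_3=W_3=0$ and
\[
\Psi_2=e^2\varsigma,\qquad\Psi_1=(\alpha-1)\phi,\qquad\phi=\lambda\vartheta^j\sigma_j\varsigma.
\]
By \eqref{eq:Z3}, \eqref{eq:D1} and \eqref{eq:D2}, $W_2$ is a multiple of $\lambda$. By Lemma \ref{lem:AKSZ}, the coefficient of $\delta W_0$ in $\delta\bar S$ involves the three-form part of $[QE,E]$. This vanishes by \eqref{eq:Z2} and \eqref{eq:Z3}, so we may drop $W_0$. The integrand is then
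\[
\tr(J\lambda neW_1^2)+\ip{\chi}{eJW_1\Psi_1}+\ip{\chi}{\lambda nJW_1\Psi_2}+\ip{\psi}{eJW_1\chi}+\ip{\chi}{eJW_2\chi}.
\]
Denote these five terms by $\lambda\,\vol\,r_1,\dots,\lambda\,\vol\,r_5$. They involve $W_1=\vartheta^jZ_{jl}\,i\sigma_l$ only modulo $\lambda$.

Modulo $\lambda$, equation \eqref{eq:Z2} reads
\[
[W_1,e]=2\Gamma(\chi,\Psi_2)={*\vartheta^k}\big((z_2\delta_{kl}+\varepsilon_{lkj}\re Y_j)\gamma_l+\im Y_k\,n\big).
\]
By \eqref{eq:A1}, its general solution is
\[
Z_{jl}=\tfrac{iz}4\delta_{jl}+\varepsilon_{jlk}\upsilon_k+iK_{jl},\qquad\upsilon=\tfrac12\re Y-\tfrac i4\im Y,
\]
with $K$ real and symmetric. Modulo $\lambda$, equation \eqref{eq:D1} gives $\Pi(\dot e)=\Pi_{W_1}(\dot e)+\ip{\chi}{\dot eJ\Psi_2}$, where
\[
\ip{\chi}{\dot eJ\Psi_2}=2\big(z_1\tr p+p_{jl}\varepsilon_{jlk}\im Y_k-y\cdot\re Y\big)\vol.
\]
Together with \eqref{eq:A2}, this shows that $K$ is the matrix defined by \eqref{eq:K}.

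Multiplying Pauli matrices, we find
\begin{align*}
r_1&=4\re q(Z,Z)=\tfrac32(z_2^2-z_1^2)+2|{\re Y}|^2-\tfrac12|{\im Y}|^2-4z_1\tr K-4q(K,K),\\
r_2&=2(\alpha-1)\re(iz\tr Z)=(\alpha-1)\big(\tfrac32(z_2^2-z_1^2)-2z_1\tr K\big),\\
r_3&=-2\re(iz\tr Z)-4\re(\upsilon\cdot Y)=-\tfrac32(z_2^2-z_1^2)+2z_1\tr K-2|{\re Y}|^2-|{\im Y}|^2,\\
r_4&=2\alpha\re(i\bar z\tr Z)-4\alpha\re(\upsilon\cdot\bar Y)=\alpha\big(-\tfrac32|z|^2-2z_1\tr K-2|{\re Y}|^2+|{\im Y}|^2\big).
\end{align*}
By \eqref{eq:star}, the fifth term is $\frac12\tr(J[\Gamma(\chi,\chi),e]W_2)$, and
\[
\Gamma(\chi,\chi)=-\tfrac14(\chi,\chi)n-\tfrac14(\chi,\sigma_j\chi)\gamma_j.
\]
Let $\iota_j$ denote contraction with the frame dual to $\vartheta^j$. Equations \eqref{eq:D1} and \eqref{eq:D2} give
\begin{align*}
\tfrac12\tr(J[n,e]W_2)&=\ip{\psi}{nJ\Psi_2}-\lambda^\dagger=(-6\alpha+6\alpha^2)\,\lambda\,\vol\,(\varsigma,\varsigma),\\
\tfrac12\tr(J[\gamma_j,e]W_2)&=-\ip{e^3\varsigma}{J\iota_j\Psi_1}-\ip{e\psi}{J\iota_j\Psi_2}=\big(6(1-\alpha)-8\alpha\big)\lambda\,\vol\,(\varsigma,\sigma_j\varsigma).
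\end{align*}
Hence
\[
r_5=\tfrac32\alpha(1-\alpha)N+\tfrac12(7\alpha-3)(2|z|^2-N).
\]
Adding the five terms and using \eqref{eq:fierz} gives \eqref{eq:r}.
\end{proof}

\subsection{The normal form}\label{app:normal}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Call a term \emph{nonlinear} if it has order at least two in the variables of nonzero degree. Put $\hat e=e-[\mathsf L_e\beta,\lambda n]$, and let $h$ now be the Lorentz transformation attached to $\hat e$. We look for $g$ in the form
\[
g=\exp(\iota_\xi)(\exp u)\,h,\qquad u=u_1+u_2,\qquad u_1=\mathsf L_{\hat e}\beta+\lambda\nu.
\]
The unknowns are $\nu\in\Omega^1(\fl)$ and $u_2\in\Omega^2(\fl)$, both of ghost degree $-2$. We take $u_2$ in a fixed complement of the kernel of the map in Lemma \ref{lem:lin}(2).

The superfield $\hat E$ satisfies the equations of $\cN$ provided that
\[
\exp(u)(\lambda n+\hat e)\exp(-u)=\lambda n+e+[\mathsf L_e\beta,e]+\lambda E_2'+E_3.
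\]
In form degrees zero and one this holds by the choice of $\hat e$. In degree two it holds modulo $\lambda$. The coefficient of $\lambda$ in degree two, and the equation in degree three, have the form
\begin{align}
[\nu,e]&=E_2'+(\text{linear in }u_2)+\text{nonlinear},\label{eq:n1}\\
[u_2,e]&=E_3+\text{nonlinear}.\label{eq:n2}
\end{align}

Since $(\lambda n+\hat e)^2=2\lambda n\hat e+\hat e^2$ has no three-form part, $\delta h$ does not contribute to $\mathfrak a=-\frac12\int\tr(J\hat E^2g^{-1}\delta g)$. By \eqref{eq:frame},
\[
\mathfrak a\equiv\int_\Sigma\tfrac12\tr(J\delta(\hat e^2)u_1)+\tr(J\delta(\lambda n\hat e)u_2)+\tfrac12\tr(J\lambda n\hat e[u_1,\delta u_1])-\tfrac12\tr(J\hat e^2\iota_{\delta\xi}u_2)+\cdots,
\]
where the dots stand for nonlinear multiples of $\delta\xi$. By \eqref{eq:Le}, the first term equals
\[
\tr(\beta h^{-1}\delta h)+\tfrac12\tr(J\delta(\hat e^2)\lambda\nu).
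\]
The third term contains no $\delta\nu$, because $\lambda^2=0$. Its part along $\delta\beta$ can be written as $-\tr(\lambda x\,\delta\beta)\equiv\tr(\beta\,\delta(\lambda x))$, for an $\fl$-valued function $x$ linear in $\beta$. The rest of it is a combination of $\delta\lambda$ and $\lambda\delta\hat e$ with nonlinear coefficients.

Put $\tilde h=h(1+\lambda x)$ and $b=\beta+\lambda\beta'$, with a new unknown $\beta'\in\Omega^3(\fl)$. The terms $\tr(\beta h^{-1}\delta h)$ and $\tr(\beta\,\delta(\lambda x))$ cancel in the difference
\[
\mathfrak a-\int_\Sigma\tr(b\,\tilde h^{-1}\delta\tilde h)\equiv\int_\Sigma\lambda\,C(\delta\hat e)+\delta\lambda\,C_0+\delta\xi^jC_j.
\]
Up to nonzero constant factors in each term, the equations $C_0=C_j=0$ and $C=0$ have the form
\begin{align}
[Ju_2,e]&=\text{nonlinear},\label{eq:n3}\\
\Pi_\nu(\dot e)+\tr(\beta'h^{-1}\dot h)&=(\text{linear in }u_2)+\text{nonlinear}\qquad\text{for all }\dot e.\label{eq:n4}
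\end{align}

The linear part of the system \eqref{eq:n1}--\eqref{eq:n4} is invertible. Indeed, \eqref{eq:n2} and \eqref{eq:n3} determine $u_2$ by Lemma \ref{lem:lin}(2). Next, \eqref{eq:n1} and the restriction of \eqref{eq:n4} to variations with $\dot h=0$ determine $\nu$ by Lemma \ref{lem:lin}(3). The rest of \eqref{eq:n4} determines $\beta'$. The system can thus be solved by iteration. The iteration terminates, because $\lambda^2=0$ and all the other graded variables in the system have negative degree. The first-order statements follow from the ansatz and \eqref{eq:n3}.
\end{proof}

\end{document}
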